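\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lines}{Lines}

\title[Hermitian symmetric spaces and $\Gm$-actions]{Characterizing Hermitian symmetric spaces via $\Gm$-actions in arbitrary characteristic}
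\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider smooth projective varieties, of any Picard number and in any characteristic, with a $\Gm$-action that is equalized at an isolated extremal fixed point. We prove that such a variety is a product of irreducible Hermitian symmetric spaces if and only if its tangent bundle is nef on the closures of the orbits, and also if and only if it has enough unsplit families of free rational curves. In particular, the Campana--Peternell Conjecture holds for these varieties in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Campana--Peternell Conjecture predicts that a Fano manifold whose tangent bundle is nef is rational homogeneous. Many approaches to it use nefness only along rational curves. A rational curve in a smooth projective variety $X$ is \emph{free} if the pullback of $T_X$ to its normalization is nef. Following Occhetta and Sol\'a Conde \cite{OS}, a family of rational curves is \emph{beautiful} if it is unsplit and dominating, and all its members are free. This leads to two conditions:
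\begin{itemize}
\item[(C)] every rational curve in $X$ is free;
\item[(B)] the classes of the beautiful families of $X$ span $\mathrm N_1(X)$.
\end{itemize}
In Picard number one, (B) asks for a single beautiful family.

The main theorem of \cite{OS} says that a complex projective manifold of Picard number one satisfying (B), and having an equalized $\C^*$-action with an isolated extremal fixed point, is an irreducible Hermitian symmetric space. A recent preprint of Jiang and Li \cite[Theorems 35.2 and 37.1]{JL} proves homogeneity over $\C$ without any action, under (B) in Picard number one, and under (C) for rationally connected manifolds. Both proofs depend on the ground field. The first uses, among other results of complex geometry, the classification of special birational transformations in \cite{FH1}, and the second uses Hodge theory. In positive characteristic, varieties with nef tangent bundle were studied in \cite{KW}, but as far as we know the conjecture is open.

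In this paper we work over an algebraically closed field $\kk$ of arbitrary characteristic. We make no assumption on the Picard number, and we require equalization at one point only. We also consider a third condition, which makes sense when $\Gm$ acts on $X$:
\begin{itemize}
\item[(O)] the closure of every $1$-dimensional orbit is free.
\end{itemize}
Unlike (C), this condition does not force a complex Fano manifold of Picard number one with a nontrivial action to be homogeneous (Example \ref{ex:odd}). By an \emph{irreducible Hermitian symmetric space} over $\kk$ we mean a cominuscule flag variety (Section \ref{ssec:HSS}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety over $\kk$, with a $\Gm$-action that has an isolated extremal fixed point and is equalized at that point. Then each of the conditions {\rm (B)}, {\rm (C)}, {\rm (O)} holds if and only if $X$ is a product of irreducible Hermitian symmetric spaces. In particular, $X$ is such a product if $T_X$ is nef.
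\end{theorem}

Up to inverting the action, the hypothesis says that there is a fixed point $y_0$ at which all the weights of $T_X$ are $-1$. Liu \cite{Liu} characterized the complex irreducible Hermitian symmetric spaces of tube type by actions with two extremal points of this kind in general position. Here $y_0$ is not assumed to be general, and nothing is assumed about the other extremal component.

Only a few orbits have to be tested. The points flowing to $y_0$ form an affine space, whose complement is a divisor $D$. Let $Y_1$ be the union of the fixed point components along which $T_X$ has exactly one positive weight, and consider the conditions:
\begin{itemize}
\item[(F1)] the closure of every $1$-dimensional orbit with source in $Y_1$ is free;
\item[(F2)] every orbit closure of $D$-degree one with sink in $Y_1$ is free.
\end{itemize}

\begin{theorem}\label{thm:local}
Let $X$ be a smooth projective variety over $\kk$ with a $\Gm$-action that is equalized at an isolated sink.
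\begin{enumerate}
\item If {\rm (F1)} holds, then $X$ is equivariantly isomorphic to a product of smooth equivariant compactifications of vector groups, each of Picard number one.
\item If {\rm (F1)} and {\rm (F2)} hold, then $X$ is equivariantly isomorphic to a product of irreducible Hermitian symmetric spaces with their standard actions.
\end{enumerate}
\end{theorem}

Neither condition can be omitted (Section \ref{ssec:examples}). Over $\C$, the parts of Theorem \ref{thm:main} concerning (C), and (B) in Picard number one, also follow from \cite{JL}. That paper does not cover condition (O), Theorem \ref{thm:local}, or positive characteristic, and we use neither it nor the main theorem of \cite{OS}. We have not been able to remove the equalization at $y_0$ (Remark \ref{rem:open}).

In Section \ref{sec:sink} we show that, under (F1), $X$ agrees in codimension one with an open subset of the blowup of a projective space along $Y_1$. A computation of weights in cohomology shows that $Y_1$ is linearly normal and that its components span independent subspaces. This gives the splitting, and shows that each factor is determined by the polarized variety $Y_1$.

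In Section \ref{sec:lines} we assume that the Picard number is one. As in \cite{OS}, we consider the variety of lines through a point of $Y_1$, which is a degeneration of $Y_1$ carrying an action with isolated sink. Instead of classifying the possible degenerations, we prove that this variety satisfies (O), so that the theorem applies to it by induction. The proof uses a family of quadrics in $Y_1$, in the spirit of Russo's work on quadratic entry loci \cite{Ru}. Section \ref{sec:proofs} concludes the induction, whose last step recovers the recursive construction of Hermitian symmetric spaces due to Landsberg and Manivel \cite{LM}.

\section{Preliminaries}

Varieties are irreducible, and $\PP(V)$ denotes the space of lines in a vector space $V$. Throughout, $X$ is a smooth projective variety of dimension $n\geq1$ with a nontrivial $\Gm$-action.

\subsection{Bia{\l}ynicki-Birula decomposition}\label{ssec:BB}

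We keep the conventions of \cite{OS} on actions. The \emph{sink} and the \emph{source} of the orbit of $x$ are
\[x_-=\lim_{t\to0}t^{-1}x,\qquad x_+=\lim_{t\to0}tx,\]
and $X^\pm(S)=\{x\mid x_\pm\in S\}$. Every fixed point component $Y$ is smooth, and
\[T_X|_Y=N^+(Y)\oplus T_Y\oplus N^-(Y)\]
according to the sign of the weights. We write $\nu^\pm(Y)$ for the rank of $N^\pm(Y)$. The action is \emph{equalized} at $Y$ if all the weights of $N^\pm(Y)$ are $\pm1$.

By \cite{BB1}, the cells $X^\pm(Y)$ are smooth and locally closed, and the limit maps $X^\pm(Y)\to Y$ are, locally on $Y$, equivariantly isomorphic to $N^\pm(Y)\to Y$. Thus $X^-(Y)$ has codimension $\nu^+(Y)$. The \emph{sink} (resp.\ \emph{source}) of the action is the only component with $\nu^+=0$ (resp.\ $\nu^-=0$); these are the \emph{extremal} components. The cells of either sign can be ordered so that every initial union is open \cite{BB2}.

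Functions on $X^-(Y)$ have nonnegative weights, locally over $Y$, and those of weight zero come from $Y$. The graded Nakayama lemma then gives the following.

\begin{remark}\label{rem:weights}
Let $E$ be a linearized vector bundle on $X^-(Y)$ such that $E|_Y$ has weights $\geq j$. Then the direct image of $E$ by the affine map $X^-(Y)\to Y$ has weights $\geq j$, and so do all the cohomology groups of $E$.
\end{remark}

\subsection{The tangent bundle along an orbit}

From now on, orbits are $1$-dimensional. Let $f:\PP^1\to X$ be the normalization of the closure of an orbit with stabilizer $\mu_u$. A linearized line bundle on $\PP^1$ has \emph{type} $(a,b)$ if its fibers have weight $a$ at the sink and $b$ at the source. Its degree is then $(b-a)/u$. If $u=1$ and $a\leq b$, its sections have weights $a,a+1,\dots,b$, each with multiplicity one. Only the first of these sections is nonzero at the sink, and only the last is nonzero at the source.

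\begin{lemma}\label{lem:types}
The bundle $f^*T_X$ is a direct sum of linearized line bundles, and $f$ is free if and only if all their types $(a,b)$ satisfy $a\leq b$. Let $x$ be a point of the orbit and $Y$ the component containing $x_-$. The tangent spaces at $x$ to
\[X^-(Y),\qquad X^-(x_-),\qquad X^+(x_+)\]
are spanned by the summands with $a\leq0$, with $a<0$, and with $b>0$, respectively. In particular, some summand has $a<0<b$.
\end{lemma}

\begin{proof}
The Harder--Narasimhan filtration is invariant, and each graded piece is a line bundle tensored with a representation. It splits equivariantly because $\Gm$ is linearly reductive. This gives the first assertion.

For $v\in T_xX$, the limit $\lim_{t\to0}t^{-1}v$ exists in $T_X$ exactly when $v$ lies in the span of the summands with $a\leq0$. This limit exists if $v$ is tangent to $X^-(Y)$, by the local form of the cell, and the two subspaces have the same dimension. The other two cases are proved in the same way, by asking that the relevant limit be zero. Finally, the orbit itself is tangent to both $X^-(x_-)$ and $X^+(x_+)$.
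\end{proof}

\subsection{Weights in cohomology}

A subscript will denote a weight space. The next lemma is an instance of the local cohomology method used by Teleman \cite{Te}.

\begin{lemma}\label{lem:coh}
Let $X^0\subset X$ be an open union of cells $X^-(Y)$, containing all those with $\nu^+(Y)\leq1$. Then $\HH^i(X^0,\cO)_1=0$ for every $i$.
\end{lemma}

\begin{proof}
Let $Z=X^-(Y)$ be closed in an invariant open set $X'$, with normal bundle $N$ of rank $\nu=\nu^+(Y)$. The only nonzero local cohomology sheaf of $\cO_{X'}$ along $Z$ is $\mathcal H^\nu_Z(\cO)$. It has an exhaustive invariant filtration with quotients $\det N\otimes(\mathrm{Sym}^jN^\vee)^\vee$, $j\geq0$. Along $Y$ these bundles have weights $\geq\nu$. By Remark \ref{rem:weights}, the groups $\HH^i_Z(X',\cO)$ have weights $\geq\nu$. Adding the missing cells to $X^0$ one at a time, we get $\HH^i(X^0,\cO)_1\simeq\HH^i(X,\cO)_1$.

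Symmetrically, local cohomology along $X^+(Y)$ has weights $\leq-\nu^-(Y)\leq0$. Building $X$ from these cells shows that $\HH^i(X,\cO)$ has no positive weights.
\end{proof}

\subsection{Hermitian symmetric spaces}\label{ssec:HSS}

Let $G$ be a simple adjoint group over $\kk$, and let $P$ be the reduced maximal parabolic subgroup attached to a simple root with coefficient one in the highest root. We call $G/P$ an \emph{irreducible Hermitian symmetric space}. Its tangent bundle is globally generated. The corresponding fundamental coweight defines the \emph{standard action}, whose weights at $eP$ are all $-1$.

Let $L$ be the ample generator of $\Pic(G/P)$, and let $r$ be the difference between its weights at the source and at the sink. Table \ref{tab:HSS} lists $r$ and the pair $(Y_1,L|_{Y_1})$, which is the variety of lines through $eP$. These data are read from the root system and do not depend on $\kk$; see \cite[Section 2]{OS} and, for positive characteristic, \cite[Section 2.3]{Gu}. We denote varieties by marked Dynkin diagrams, and smooth quadrics by $Q^m$.

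\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\centering
\begin{tabular}{|l|c|l|}
\hline
$G/P$ & $r$ & $(Y_1,L|_{Y_1})$\\
\hline\hline
$\PP^m$ & $1$ & $(\PP^{m-1},\cO(1))$\\\hline
$\mathrm A_m(k)$, $2\leq k\leq\frac{m+1}2$ & $k$ & $(\PP^{k-1}\times\PP^{m-k},\cO(1,1))$\\\hline
$Q^m$, $m\geq3$ & $2$ & $(Q^{m-2},\cO_{Q^{m-2}}(1))$\\\hline
$\mathrm C_m(m)$, $m\geq2$ & $m$ & $(\PP^{m-1},\cO(2))$\\\hline
$\mathrm D_m(m)$, $m\geq4$ & $\lfloor m/2\rfloor$ & $(\mathrm A_{m-1}(2),\cO(1))$\\\hline
$\mathrm E_6(1)$ & $2$ & $(\mathrm D_5(5),\cO(1))$\\\hline
$\mathrm E_7(7)$ & $3$ & $(\mathrm E_6(1),\cO(1))$\\\hline
\end{tabular}
\medskip
\caption{Standard actions. Here $\mathrm C_2(2)=Q^3$, $\mathrm A_3(2)=Q^4$ and $\mathrm D_4(4)=Q^6$.}\label{tab:HSS}
\end{table}

\begin{remark}\label{rem:rigid}
Let $W$ be a product of irreducible Hermitian symmetric spaces. By a theorem of Demazure \cite{De}, $\HH^1(W,T_W)=0$ in every characteristic; moreover $\HH^1(W,\cO_W)=0$. Suppose that $(W,\psi)$ is a fiber of a smooth projective family over a variety, endowed with a line bundle. Then the family and the line bundle are constant over the completed local ring of the base. Spreading out, the general fiber, with its line bundle, is isomorphic to $(W,\psi)$.
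\end{remark}

\subsection{Families of lines}\label{ssec:lines}

Given an ample line bundle $L$ on $X$, a \emph{line} is a rational curve of $L$-degree one. A stable map of genus zero and degree one, with at most one marked point, has domain $\PP^1$ and is birational onto its image. Its automorphism scheme is therefore trivial. By \cite{AO}, the unmarked maps are parametrized by a projective scheme $\Lines(X)$, and the marked ones $(f,p)$ by a $\PP^1$-fibration over it. On the latter we have the evaluation $\ev(f,p)=f(p)$, and the line bundle $\psi$ with fibers $T_p^\vee\PP^1$.

Freeness is an open condition. If $f$ is free, then $\Lines(X)$ is smooth at $f$, with tangent space $\HH^0(f^*T_X)/\HH^0(T_{\PP^1})$. Moreover $\ev$ is smooth at $(f,p)$, with relative tangent space
\begin{equation}\label{eq:tangent}
\HH^0(f^*T_X(-p))/\HH^0(T_{\PP^1}(-p)).
\end{equation}
We refer to \cite[II.1, II.3]{Ko} for these facts.

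\section{Actions equalized at an isolated sink}\label{sec:sink}

\begin{setup}\label{set:sink}
The action on $X$ has an isolated sink $y_0$, and is equalized at $y_0$. We identify $V:=X^-(y_0)$ with the vector space $T_{y_0}X$, so that linear forms have weight $1$. We denote by $D$ the reduced divisor $X\setminus V$, and by $Y_1$ the union of the fixed point components with $\nu^+=1$.
\end{setup}

Since $V$ is an affine space, $\Pic(X)$ is freely generated by the components of $D$. These are the closures of the cells $X^-(Y)$, with $Y$ a component of $Y_1$. We linearize $\cO(D)$ so that the section $s_D$ defining $D$ has weight zero.

\subsection{The variety in codimension one}

\begin{lemma}\label{lem:first}
Let $Y$ be a component of $Y_1$ such that all the orbits with source in $Y$ have free closures. Then these orbits have sink $y_0$, the action is equalized at $Y$, and $V\cup X^-(Y)$ is open.
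\end{lemma}

\begin{proof}
Along such an orbit exactly one summand has $b>0$, and it has $a<0$ by Lemma \ref{lem:types}. The others have $a\leq b\leq0$. So there are no positive weights at the sink of the orbit, which is therefore $y_0$. The stabilizer of the orbit is then trivial, so $N^+(Y)$ has weight $1$. All the other weights satisfy $b\geq a=-1$.

Fix $y\in Y$, and choose a regular system of parameters at $y$ consisting of eigenfunctions
\begin{equation}\label{eq:coord}
\tau,\qquad v=(v_1,\dots,v_c),\qquad w=(w_1,\dots,w_{c'})
\end{equation}
of weights $-1$, $0$ and $1$, respectively. The curve $X^+(y)$ is given by $v=w=0$, and it meets $D$ only at $y$. Take a local equation of $D$ that is an eigenfunction. Its expansion contains a monomial $\tau^j$, so it has weight $-j$, and all its monomials are divisible by $\tau^j$. Hence $D=\{\tau=0\}$ near $y$. In particular $D$ is smooth at $y$, and coincides near $y$ with the locally closed hypersurface $X^-(Y)\subset D$. Thus $V\cup X^-(Y)$ contains a neighborhood of $Y$, and the translates of this neighborhood cover $X^-(Y)$.
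\end{proof}

For the rest of this section we assume (F1). Then $X^0:=V\cup X^-(Y_1)$ is open, and its complement has codimension at least two. We regard $\PP(V)$ as the hyperplane at infinity of $P:=\PP(\kk\oplus V)\supset V$.

\begin{proposition}\label{prop:blowup}
The map sending $y\in Y_1$ to the punctured line $X^+(y)\cap V$ is a closed embedding $Y_1\to\PP(V)$. Let $C$ be its image. The identity of $V$ extends to an equivariant isomorphism of $X^0$ with the complement $P^0$ of the strict transform of $\PP(V)$ in the blowup of $P$ along $C$.
\end{proposition}

\begin{proof}
We use the parameters \eqref{eq:coord} at $y$, and set $\zeta=\tau w$. A linear form on $V$ has weight $1$ and poles only along $\tau=0$. Its expansion therefore has the form $\tau^{-1}g(v,\zeta)$, with $g$ a power series. Choose linear coordinates $x_j=\tau^{-1}g_j(v,\zeta)$, $0\leq j<n$, such that $X^+(y)\cap V$ is the punctured $x_0$-axis. Then $g_0(0)\neq0$, so the projection $X\dashrightarrow\PP(V)$ is regular at $y$. Its restriction to $Y_1$ is the map in the statement, which is clearly injective.

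The differentials of the functions $x_j/x_0=g_j/g_0$, $j\geq1$, are independent along the punctured axis $v=w=0$. Hence the Jacobian matrix of these series with respect to $(v,\zeta)$ is invertible at the origin. So $(v,\zeta)$ are formal coordinates on $\PP(V)$, in which $Y_1$ maps isomorphically onto $\{\zeta=0\}$. This proves the first assertion.

Let $(h,f)$ be local coordinates on $\PP(V)$ with $C=\{f=0\}$. Then $f=A\zeta$ for an invertible matrix $A$ of power series, so $x_0f=g_0Aw$. It follows that
\begin{equation}\label{eq:chart}
(1/x_0,\ h,\ x_0f)
\end{equation}
is a regular system of parameters at $y$. These functions are also the usual coordinates of the blowup at the point $\tilde y$ where the strict transform of the axis meets the exceptional divisor. Thus the birational map from $X$ to the blowup is defined and \'etale along $Y_1$, and by equivariance on all of $X^0$. By Zariski's Main Theorem it is an open immersion on $X^0$. Its image consists of $V$ and of the points whose sink is some $\tilde y$, and this set is $P^0$.
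\end{proof}

We identify $Y_1$ with $C$, denote by $\pi:X^0\to P$ the blowup map, and write $\widehat T_yC\subset V$ for the affine tangent space of $C$ at $y$.

\begin{corollary}\label{cor:structure}
The following hold.
\begin{enumerate}
\item $\cO(D)|_{X^0}=\pi^*\cO_P(1)$, and $N^+(Y_1)=\cO_C(1)$.
\item $X^-(Y_1)$ is the total space of the globally generated bundle $N^-(Y_1)=N_{C/\PP(V)}(-1)$, with fibers $V/\widehat T_yC$. The closure of the affine line through $x\in V$ with direction $y\in C$ meets it at the class of $x$ in $V/\widehat T_yC$.
\item The action of $V$ on itself by translations extends to $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two items are properties of $P^0$, visible in the chart \eqref{eq:chart}. Translations fix $\PP(V)$ pointwise, so they act on $P^0$. If $H$ is a very ample divisor supported on $D$, they preserve $\HH^0(X,H)=\HH^0(X^0,H)\subset\kk[V]$, and hence act on $X$.
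\end{proof}

In particular $X$ is Euler-symmetric in the sense of Fu and Hwang \cite{FH2}.

\subsection{Linear normality and splitting}

\begin{proposition}\label{prop:normal}
The restriction map $V^\vee\to\HH^0(C,\cO_C(1))$ is an isomorphism. If $X$ has Picard number one, then $X$ and its action are determined by the pair $(C,\cO_C(1))$.
\end{proposition}

\begin{proof}
Consider the sequence $0\to\cO\to\cO(D)\to\cO_D(D)\to0$ on $X^0$. By Corollary \ref{cor:structure}, the spaces of sections of weight one of the last two sheaves are $V^\vee$ and $\HH^0(C,\cO_C(1))$. The first assertion then follows from Lemma \ref{lem:coh}.

So the pair determines the embedding $C\subset\PP(V)$, hence also $X^0$ and $D\cap X^0$. In Picard number one, $X=\Proj\bigoplus_{j\geq0}\HH^0(X^0,jD)$.
\end{proof}

\begin{theorem}\label{thm:split}
In Setup \ref{set:sink}, assume {\rm (F1)}. Then $X$ is equivariantly isomorphic to a product $X_1\times\dots\times X_\rho$ of varieties of Picard number one, which are as in Setup \ref{set:sink} and satisfy {\rm (F1)}. If $X$ satisfies {\rm (F2)}, then so does every $X_i$.
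\end{theorem}

\begin{proof}
Let $C_1,\dots,C_\rho$ be the components of $C$, and $D_1,\dots,D_\rho$ the corresponding components of $D$. The $C_i$ are disjoint, so Proposition \ref{prop:normal} gives $V=\bigoplus V_i$, where $\PP(V_i)$ is the span of $C_i$.

Fix $i$, and let $x'$ be linear coordinates on $V'=\bigoplus_{j\neq i}V_j$. At a point of $C_i$ we may take $x_0\in V_i^\vee$ in \eqref{eq:chart}, and include the functions $x'/x_0$ among the equations $f$. The chart is then the product of the analogous chart for $C_i\subset\PP(V_i)$ with $V'$. Hence
\[\ord_{D_i}\Big(\sum_I F_I\,x'^I\Big)=\min_I\ord_{D_i}(F_I)\qquad\text{for }F_I\in\kk[V_i].\]
Let $H=\sum d_iD_i$ be very ample, and set $A_i=\{F\in\kk[V_i]\mid\ord_{D_i}F\geq-d_i\}$. The formula above gives
\[\HH^0(X,H)=A_1\otimes\dots\otimes A_\rho\subset\kk[V].\]
So the embedding of $V$ defined by $H$ is the Segre product of the maps $V_i\to\PP(A_i^\vee)$. Taking closures, we get an equivariant decomposition $X=\prod X_i$, with $V_i$ open in $X_i$. Each $X_i$ is smooth because the product is. Since $D$ has $\rho$ components, each $X_i\setminus V_i$ is irreducible, and $X_i$ has Picard number one.

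Embed $X_i$ in $X$ using the sinks of the other factors. Its normal bundle is trivial with weight $-1$, and $D$ restricts to $X_i\setminus V_i$. Hence (F1) and (F2) pass from $X$ to $X_i$.
\end{proof}

Together with Corollary \ref{cor:structure}(3), this proves Theorem \ref{thm:local}(1).

\section{Induced actions on families of lines}\label{sec:lines}

\begin{setup}\label{set:one}
$X$ is as in Setup \ref{set:sink}, satisfies (F1), and has Picard number one. Thus $C=Y_1$ is connected, of dimension $c<n$. We consider lines with respect to the ample generator $L=\cO(D)$, and denote by $\mu(z)$ the weight of $L$ at a fixed point $z$.
\end{setup}

We have $\mu(y_0)=0$ and $\mu(Y_1)=1$, and $\mu$ increases strictly from the sink to the source of an orbit. Every fixed point $z\neq y_0$ is the source of an orbit, so $\mu(z)\geq1$. If $\mu(z)=1$, then all these orbits lie in $V$, so the Cartier divisor $D$ meets $X^+(z)$ only at $z$, and $z\in Y_1$. Thus $\mu\geq2$ at the remaining fixed points.

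Let $Y_2$ be the set of fixed points with $\mu=2$, which may be empty. We call \emph{bridge} the closure of an orbit with sink in $Y_1$ and source in $Y_2$. Orbits in $X^0$ have trivial stabilizers, so the invariant lines through a point $y\in Y_1$ are:
\begin{itemize}
\item the closure $\ell_y$ of $X^+(y)$, which joins $y_0$ and $y$;
\item the lines through $y$ contained in $Y_1$;
\item the bridges with sink $y$.
\end{itemize}
Condition (F2) says that all bridges are free.

\subsection{The quadrics of bridges}

For $z\in Y_2$ we set $N_z=X^+(z)$ and $\delta_z=\dim N_z-2\geq0$.

\begin{lemma}\label{lem:quadric}
$N_z$ is a vector space of weight $1$. There are a quadratic form $q$ on $N_z$ and an injective linear map $\iota:N_z\to V$ such that $D$ cuts out $\{q=0\}$, and
\[\pi(\xi)=[q(\xi):\iota\xi]\qquad\text{for }\xi\in N_z\setminus\{0\}.\]
The bridges with source $z$ are parametrized by $Q_z=\{q=0\}\subset\PP(N_z)$, and the bridge $[\alpha]$ has sink $[\iota\alpha]\in C$.

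If this bridge is free, then $d_\alpha q\neq0$. In this case the summands of $T_X$ along it with $b>0$ are one of type $(1,1)$, one of type $(-1,1)$, and $\delta_z$ of type $(0,1)$.
\end{lemma}

\begin{proof}
The orbits in $N_z$ have sinks of weight at most one, so they lie in $X^0$ and have trivial stabilizers. Hence all the weights of $N_z$ are $1$. Trivialize $L|_{N_z}$ by a section of weight $2$. Then $s_D$ becomes a quadratic form $q$, and the sections in $V^\vee$ become linear forms, which define $\iota$. If $\xi\neq0$ and $\iota\xi=0$, then $\pi(\xi)$ is the origin of $V$, so $\xi=y_0$, which is absurd. The description of the bridges follows.

Suppose that the bridge $[\alpha]$ is free. The only summand with $a=1$ then has $b=1$. By Lemma \ref{lem:types}, $N_z$ is transversal to $D$ at $\alpha$, that is, $d_\alpha q\neq0$. By the same lemma, the number of summands of type $(-1,1)$ is the dimension of $T_\alpha N_z\cap T_\alpha X^-(y)$, where $y=[\iota\alpha]$. The projection to $\PP(V)$ contracts $X^-(y)$, and on $N_z$ it is $\xi\mapsto[\iota\xi]$. So this intersection is the line $\kk\alpha$. The remaining $\delta_z$ summands with $b=1$ have $a=0$.
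\end{proof}

\begin{proposition}\label{prop:allfree}
If {\rm (F2)} holds, then every line meeting $Y_1$ is free.
\end{proposition}

\begin{proof}
The nonfree lines meeting $Y_1$ form a closed invariant subset of $\Lines(X)$, which contains a fixed point if it is not empty. By (F1) and (F2), it suffices to treat a line $m\subset C$. By Corollary \ref{cor:structure}, we only have to show that $T_C|_m$ is nef.

If $N^-(Y_1)|_m$ is trivial, then $N_{m/C}(-1)$ is the kernel of the surjection of trivial bundles $N_{m/\PP(V)}(-1)\to N^-(Y_1)|_m$. So it is trivial, and we are done.

Otherwise $N^-(Y_1)|_m$ has a summand $\cO(d)$ with $d\geq1$. Let $S\subset X^-(Y_1)$ be its total space, and let $kL$ be very ample. A section of $kL$ of weight $j\geq k$ restricts on $S$ to an element of
\[\HH^0\big(m,\cO(k-d(j-k))\big).\]
Let $z$ be the source of an orbit in $S$. Some section of weight $k\mu(z)$ does not vanish at $z$, and hence is nonzero on $S$. This gives $d(\mu(z)-1)\leq1$, so $d=1$ and $\mu(z)=2$. The source of each orbit in $S$ is then determined by the ratios of the sections of weight $2k$. These restrict to elements of $\HH^0(m,\cO)$, so the ratios are constant on $S$. Thus all the orbits in $S$ have the same source $z$, and $m\subset\iota(Q_z)$.

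Let $\cB$ be the open and closed part of $\Lines(X)^{\Gm}$ parametrizing bridges, and let $e_-:\cB\to C$ and $e_+:\cB\to Y_2$ give their sinks and sources. Since bridges are free, $\cB$ is smooth, with tangent spaces $\HH^0(f^*T_X)_0/\HH^0(T_{\PP^1})_0$. The differentials of $e_\pm$ are the evaluations at the two ends. They are surjective because $f^*T_X$ is globally generated, so $e_\pm$ are smooth.

A section of weight zero vanishing at both ends lies in the only summand of type $(-1,1)$, and so comes from $T_{\PP^1}$. Hence $e_-$ is unramified on $F=e_+^{-1}(z)$. It is also injective on $F$, so it identifies $F$ with $\iota(Q_z)$, a smooth quadric by Lemma \ref{lem:quadric}. Now $T_\cB|_F$ is an extension of a trivial bundle by the globally generated bundle $T_F$. Thus $T_\cB|_m$ is nef, and so is its quotient $T_C|_m$.
\end{proof}

\subsection{Action on the lines through a point of $Y_1$}\label{ssec:W}

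Let $\cM$ be the connected component of $\Lines(X)$ containing the lines $\ell_y$, let $\cU$ be its universal family, and let $\cU_x$ be the fiber of $\ev:\cU\to X$ over $x$. For the rest of this section we assume:
\begin{itemize}
\item[$(*)$] every line of $\cM$ meeting $Y_1$ is free.
\end{itemize}
We fix $y\in Y_1$ and set $W:=\cU_y$.

\begin{lemma}\label{lem:W}
The map $\ev$ is smooth over a neighborhood of $y$, and $(\cU_x,\psi)\simeq(C,\cO_C(1))$ for every $x\in V$. In particular $W$ is a smooth projective variety of dimension $c$.
\end{lemma}

\begin{proof}
The first assertion follows from $(*)$ and the properness of $\ev$. On a line through $y_0$ the linear forms of $V$ have at most a simple pole, at a single point. So the line is the closure of a one-dimensional subspace of $V$, and since it has degree one, it is $\ell_{y'}$ for some $y'\in C$. The tangent direction at $y_0$ defines a morphism from the smooth scheme $\cU_{y_0}$ to $C$, which pulls $\cO_C(1)$ back to $\psi$. Its inverse is given by the family of the $\ell_{y'}$ in $P^0$. Translations give the same description of $\cU_x$ for all $x\in V$. Finally, $W$ is connected because it is a smooth specialization of $C$.
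\end{proof}

\begin{lemma}\label{lem:Wweights}
The weights at the fixed points of $W$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|c|}
\hline
{\rm Fixed point} & {\rm Weights of }$T_W$ & {\rm Weight of }$\psi$\\
\hline\hline
$\ell_y$ & {\rm all equal to }$-1$ & $-1$\\\hline
{\rm a line in }$Y_1$ & {\rm in }$\{-1,0,1\}${\rm, with }$\nu^+=1$ & $0$\\\hline
{\rm a bridge with source }$z$ & {\rm in }$\{0,1\}${\rm, with }$\nu^+=\delta_z$ & $1$\\\hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The last column is clear, and for the middle one we use \eqref{eq:tangent}. On $\ell_y$ the marked point is the source, and the summands of positive degree are one of type $(-1,1)$ and $c$ of type $(-1,0)$. The contribution of the first is cancelled by $T_{\PP^1}$, and each of the others contributes the weight $-1$.

On a line $m\subset Y_1$ the weights are among those of $T_X|_{Y_1}$, and the positive part is $\HH^0(m,\cO(1)(-y))=\kk$.

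On a bridge the marked point is the sink, and the summand of type $(-1,1)$ is again cancelled. Summands of type $(-1,0)$ contribute the weight $0$, and the $\delta_z$ summands of type $(0,1)$ contribute the weight $1$.
\end{proof}

The next statement makes the induction possible.

\begin{proposition}\label{prop:Wfree}
If $c\geq1$, then the action on $W$ is as in Setup \ref{set:sink}, with sink $\ell_y$, and satisfies {\rm (O)}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Wweights}, $\ell_y$ is an isolated sink at which the action is equalized. Orbits with sink $\ell_y$ are free, since all their summands have $a=-1\leq b$.

Any other orbit has as sink a line $m\subset Y_1$. Its source cannot be a line in $Y_1$: every point of a line parametrized by the orbit would have both limits in $Y_1$, and so would be fixed. Hence the source is a bridge $\ell$, say $\ell=[\alpha]\in Q_z$, and $\delta_z\geq1$. Let $W_m$ be the fixed point component containing $m$. All summands along the orbit have $b\geq0$, and only one has $a>0$, namely $a=1$. By Lemma \ref{lem:types}, it suffices to show that $W^+(\ell)$ is transversal to the hypersurface $W^-(W_m)$.

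\smallskip
\emph{Step 1: a smaller quadric.} Since $\delta_z\geq1$, $Q_z$ is connected. So all the bridges with source $z$ belong to $\cM$, and are free. By Lemma \ref{lem:quadric}, $q$ has nonzero differential at each of its nonzero zeros. Write $\ker d_\alpha q=\kk\alpha\oplus N'$, so that $\dim N'=\delta_z$ and
\[q(\eta+s\alpha)=q(\eta)\qquad\text{for }\eta\in N',\ s\in\kk.\]
The form $q'=q|_{N'}$ has the same property. Indeed, suppose that $q'(\eta)=0$ and $d_\eta q'=0$. Then $d_\eta q$ vanishes on $\ker d_\alpha q$, so $d_\eta q=\lambda\,d_\alpha q$ for some $\lambda\in\kk$. Both $q$ and $dq$ vanish at $\eta-\lambda\alpha$, whence $\eta=0$. In particular $q'\neq0$.

\smallskip
\emph{Step 2: a family of lines through $y$.} Consider
\[g:N'\times\mathbb A^1\to N_z\subset X,\qquad g(\eta,s)=\eta+s\alpha.\]
If $q'(\eta)\neq0$, then $g(\eta,s)$ is the point $(\iota\eta+s\,\iota\alpha)/q'(\eta)$ of $V$. So $g(\eta,\cdot)$ parametrizes a translate of $\ell_y$. From $\iota(Q_z)\subset C$ we get $\iota\eta\in\widehat T_yC$. By Corollary \ref{cor:structure}(2), this translate passes through $y$ at $s=\infty$.

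It follows that the line bundle $g^*L$, defined on $N'\times\PP^1$ outside codimension two, extends to $\cO_{\PP^1}(1)$. The sections of a very ample multiple $kL$ pull back to sections of $\cO_{\PP^1}(k)$. On each $\{\eta\}\times\PP^1$ they define a nonconstant map to $X$, whose $kL$-degree is at least $k$, so they have no common zero. Therefore $g$ extends to a morphism $N'\times\PP^1\to X$. It is a family of lines, and sends $N'\times\{\infty\}$ to $y$.

We obtain an equivariant morphism $\varphi:N'\to W$ with $\varphi(0)=\ell$. Its image lies in $W^+(\ell)$, which is a vector space of weight $1$ and dimension $\delta_z$. By equivariance, $\varphi:N'\to W^+(\ell)$ is linear.

\smallskip
\emph{Step 3: transversality.} Choose $x_0\in V^\vee$ with $x_0(\iota\alpha)=1$. Then $1/x_0$ is a local equation of $D$ at $y$. Differentiating it along the lines at the marked point gives a section $\theta\in\HH^0(W,\psi)$ of weight $-1$. Since $\psi$ has weight $0$ on $W_m$, $\theta$ vanishes on $W^-(W_m)$ by Remark \ref{rem:weights}. On the other hand,
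\[g^*(1/x_0)=\frac{q'(\eta)}{s+x_0(\iota\eta)},\qquad\text{so}\qquad\varphi^*\theta=q'(\eta)\,d(1/s).\]
Thus $q'$ is invariant under translation by $\ker\varphi$, so $q'$ and $dq'$ vanish on $\ker\varphi$. By Step 1, $\varphi$ is injective, hence an isomorphism onto $W^+(\ell)$. Again by Step 1, the restriction of $\theta$ to $W^+(\ell)$ has nonzero differential at all its zeros other than $\ell$. At a point of our orbit, $d\theta$ therefore vanishes on the tangent space of $W^-(W_m)$ but not on that of $W^+(\ell)$, as required.
\end{proof}

\section{Characterization of Hermitian symmetric spaces}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:local}}

\begin{proposition}\label{prop:step}
Assume that Theorem \ref{thm:local}(2) holds in dimension smaller than $n$. If $X$ is as in Setup \ref{set:one} and satisfies $(*)$, then it is an irreducible Hermitian symmetric space with its standard action.
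\end{proposition}

\begin{proof}
By Proposition \ref{prop:Wfree} and the assumption, $W$ is a product $\prod W_j$ of irreducible Hermitian symmetric spaces with their standard actions; the product is empty if $c=0$. By Lemma \ref{lem:W} and Remark \ref{rem:rigid},
\[(C,\cO_C(1))\simeq(W,\psi).\]
In particular $\psi$ is ample, so it restricts to $\cO(d_j)$ on $W_j$ with $d_j\geq1$. Let $r_j$ be the number attached to $W_j$ in Table \ref{tab:HSS}. The weights of $\psi$ at the source and at the sink of $W$ differ by $\sum d_jr_j$. Lemma \ref{lem:Wweights} gives
\[\sum d_jr_j\leq2.\]
Hence $(W,\psi)$ is one of
\[(\PP^m,\cO(1))\ \ (m\geq0),\qquad(\PP^m,\cO(2)),\qquad(\PP^a\times\PP^b,\cO(1,1)),\]
or else $\psi=\cO(1)$ and $W$ is $Q^m$, $\mathrm A_m(2)$, $\mathrm D_5(5)$ or $\mathrm E_6(1)$. Each of these pairs appears in the last column of Table \ref{tab:HSS}, for some $G/P$. Since $G/P$ also satisfies (F1), Proposition \ref{prop:normal} gives an equivariant isomorphism $X\simeq G/P$.
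\end{proof}

We now prove Theorem \ref{thm:local}(2) by induction on the dimension. By Theorem \ref{thm:split} we may assume that $X$ has Picard number one. Then $(*)$ holds by Proposition \ref{prop:allfree}, and Proposition \ref{prop:step} applies. \qed

\subsection{Proof of Theorem \ref{thm:main}}

A product of irreducible Hermitian symmetric spaces has globally generated tangent bundle, so it satisfies (C). The families of lines in its factors show that it satisfies (B).

Conversely, we may assume that $X$ is as in Setup \ref{set:sink}. Nefness of $T_X$ implies (C), which implies (O), which implies (F1) and (F2). In these cases we conclude by Theorem \ref{thm:local}. It remains to treat (B).

Let $\cN$ be a beautiful family. The parametrizations of its members form an irreducible component of the scheme of maps $\PP^1\to X$ that are birational onto their image. All the points of this component are smooth points of the scheme, so it is a connected component. The members of $\cN$ through $y_0$ form a nonempty complete invariant family, so one of them is the closure of an orbit. Let $z$ be its source, and $Y$ the fixed point component containing $z$.

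The maps $t\mapsto tx$, for $x\in X^+(Y)\cap V$, form a connected family, so they all parametrize members of $\cN$. By Bend-and-Break \cite[II.5]{Ko}, only finitely many members of the unsplit family $\cN$ contain both $y_0$ and $z$. Hence $\nu^+(Y)=1$. The union of the invariant members of $\cN$ through $y_0$ is closed and contains $X^+(Y)\cap V$, so it contains $X^+(Y)$. Thus the closure of every orbit with source in $Y$ belongs to $\cN$, and is free.

By Lemma \ref{lem:first}, these curves lie in the open set $V\cup X^-(Y)$. So $\cN$ has degree zero on every component of $D$ other than the closure of $X^-(Y)$. No component of $D$ is numerically trivial, so by (B) every component of $Y_1$ arises in this way from some beautiful family. This proves (F1).

Write $X=\prod X_i$ as in Theorem \ref{thm:split}, and embed $X_i$ in $X$ using the sinks of the other factors. The family $\cM$ of Section \ref{ssec:W} for $X_i$ is connected, and contains members of a beautiful family of $X$. So all its lines are free in $X$, and hence in $X_i$. Thus $X_i$ satisfies $(*)$, and it is an irreducible Hermitian symmetric space by Proposition \ref{prop:step}. \qed

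\subsection{On the hypotheses}\label{ssec:examples}

\begin{remark}\label{rem:equalized}
If $X$ is as in Setup \ref{set:sink}, has Picard number one, and the action is equalized everywhere, then (F1) is automatic. Indeed, let $z$ be a fixed point of least positive $\cO(D)$-weight. All the orbits with source $z$ lie in $V$, so $X^+(z)\cap D=\{z\}$, and $z$ belongs to the only component $Y_1$ with $\nu^+=1$. Along the orbits with source in $Y_1$ we then have $a=-1\leq b$. So in \cite[Theorem 1.1]{OS} the beautiful family can be replaced by the freeness of the orbit closures joining the components of weights one and two.
\end{remark}

\begin{example}
Let $X$ be the blowup of $\PP^2$, with its standard action, at a point of the source. The only orbit closure with sink in $Y_1$ is the exceptional curve, which has $D$-degree zero. So (F2) holds, while $X$ is not a product of varieties of Picard number one. Hence (F1) is needed in both parts of Theorem \ref{thm:local}.
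\end{example}

\begin{example}\label{ex:odd}
Let $\omega$ be a skew form of rank four on $\C^5$, with kernel $K$. The $\omega$-isotropic planes form a smooth hyperplane section $X$ of $\mathrm A_4(2)$, which has Picard number one and is not homogeneous (cf.\ \cite[Section 3]{OS}). Write $\C^5=A\oplus A'\oplus K$, with $A$ and $A'$ isotropic planes.

Scaling $A$ gives an equalized action on $X$ with isolated sink $[A]$. It satisfies (F1) by Remark \ref{rem:equalized}, so (F2) is needed in Theorem \ref{thm:local}(2).

Scaling $K$ gives an equalized action with only two fixed point components, $Q^3$ and $\PP^3$. Every summand along every orbit has $a\leq0\leq b$, so (O) holds. Hence the extremal fixed point has to be isolated in the part of Theorem \ref{thm:main} concerning (O).
\end{example}

\begin{remark}\label{rem:open}
Every flag variety satisfies (C) and has an action with isolated sink. Without the equalization at $y_0$, the natural conclusion of Theorem \ref{thm:main} would therefore be that $X$ is rational homogeneous. We do not know whether this follows from (C) in positive characteristic, or from (O) in any characteristic.
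\end{remark}

\begin{thebibliography}{99}

\bibitem{AO} D.~Abramovich and F.~Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. \textbf{276} (2001), 89--100.

\bibitem{BB1} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{BB2} A.~Bia{\l}ynicki-Birula, \emph{Some properties of the decompositions of algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci. \textbf{24} (1976), 667--674.

\bibitem{De} M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. \textbf{39} (1977), 179--186.

\bibitem{FH1} B.~Fu and J.-M.~Hwang, \emph{Special birational transformations of type $(2,1)$}, J. Algebraic Geom. \textbf{27} (2018), 55--89.

\bibitem{FH2} B.~Fu and J.-M.~Hwang, \emph{Euler-symmetric projective varieties}, Algebr. Geom. \textbf{7} (2020), 377--389.

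\bibitem{Gu} J.~Gutt, \emph{Hwang--Mok rigidity of cominuscule homogeneous varieties in positive characteristic}, arXiv:1305.5296.

\bibitem{JL} T.~Jiang and J.~Li, \emph{Homogeneity of convex rationally connected varieties}, arXiv:2612.40929.

\bibitem{KW} A.~Kanemitsu and K.~Watanabe, \emph{Projective varieties with nef tangent bundle in positive characteristic}, Compos. Math. \textbf{159} (2023), 1974--1999.

\bibitem{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{LM} J.~M.~Landsberg and L.~Manivel, \emph{Construction and classification of complex simple Lie algebras via projective geometry}, Selecta Math. \textbf{8} (2002), 137--159.

\bibitem{Liu} Y.~Liu, \emph{A characterization of irreducible Hermitian symmetric spaces of tube type by $\C^*$-actions}, arXiv:2302.04472.

\bibitem{OS} G.~Occhetta and L.~E.~Sol\'a Conde, \emph{Characterizing rational homogeneous spaces via $\C^*$-actions}, arXiv:2405.05654.

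\bibitem{Ru} F.~Russo, \emph{Varieties with quadratic entry locus, I}, Math. Ann. \textbf{344} (2009), 597--617.

\bibitem{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.

\end{thebibliography}

\end{document}
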